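\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ninf}[1]{\left\Vert #1\right\Vert_{L^\infty}}

\begin{document}

\title{A short proof of finite-time blow-up in the hyperbolic Keller--Segel system of consumption type with logarithmic sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Na's blow-up theorems for
\[
\partial_t\rho=-\chi\nabla\cdot(\rho\nabla\log c),\qquad \partial_t c=-\mu c\rho\qquad(\chi,\mu>0)
\]
with data bounded away from zero. In $\R$, the Riemann invariants are the real and imaginary parts of a complex cube, and a few explicit identities show that every nonconstant datum with $c_0'\to0$ at infinity blows up. In $\R^d$, we obtain blow-up inside any prescribed ball by letting two characteristics of a radial solution collide. In both cases $\rho$ and $c$ stay between positive constants, $\nabla\log c$ stays bounded, and the $C^1\times C^2$ norm of $(\rho,c)$ tends to infinity.
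\end{abstract}

\maketitle

\section{Introduction}

Many cells migrate along the gradient of a chemical signal, a behavior known as chemotaxis. Cells that react to relative changes of the signal are described by a logarithmic sensitivity \cite{KS}. A model of this kind, in which the cells also absorb the signal, was used in \cite{LSN} for the onset of tumor angiogenesis. When the diffusion of the cells is neglected, their density $\rho$ and the concentration $c$ of the signal obey
\begin{equation}\label{KS}
\left\{
\begin{aligned}
&\partial_t\rho=-\chi\nabla\cdot(\rho\nabla\log c),\\
&\partial_t c=-\mu c\rho,\\
&(\rho,c)|_{t=0}=(\rho_0,c_0)
\end{aligned}
\right.
\end{equation}
in $\R^d$, where $\chi,\mu>0$. Na \cite{Na} showed that smooth solutions of \eqref{KS} can become singular even though neither $\rho$ nor $c$ vanishes. The purpose of this note is to prove his two blow-up theorems, in a stronger form, by a short direct argument.

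\subsection{Previous works}
The substitution $q=\nabla\log c$, used for such models in \cite{LS}, turns \eqref{KS} into a system of conservation laws. If a diffusion term is kept in the first equation, small perturbations of constant states give global solutions \cite{LLZ}. Without diffusion, Riemann problems for the one-dimensional system and its relatives were studied in \cite{Ra,WH}, and Jeong and Kang \cite{JK} proved blow-up for data whose density vanishes at a point.

For nonvanishing data, the only proof we know is that of \cite{Na}. In $\R$, it constructs Riemann invariants by solving two auxiliary first-order equations, shows that they form global coordinates, and applies the method of Lax \cite{Lax} with constants obtained by compactness. It then proves finite speed of propagation by a local energy estimate. This is used to localize the singularity in $\R$ and, by comparison with a plane wave, to reach $\R^d$.

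\subsection{Main results and discussion}
We consider data with
\begin{equation}\label{data}
\rho_0,c_0\in C_b^\infty(\R^d),\qquad \inf\rho_0>0,\qquad \inf c_0>0,
\end{equation}
and solutions which, on each compact subinterval of their maximal interval of existence $[0,T^*)$, have all derivatives bounded and have $\inf\rho>0$, $\inf c>0$. Such solutions are unique, and for the data of \cite{Na} they are the Sobolev solutions considered there (Section \ref{sec:lwp}). We say that a solution undergoes \emph{gradient blow-up} if $T^*<\infty$,
\begin{equation}\label{bounded}
\sup_{t<T^*}\Big(\ninf{\rho}+\ninf{\rho^{-1}}+\Vert c\Vert_{W^{1,\infty}}+\ninf{c^{-1}}+\ninf{\nabla\log c}\Big)<\infty,
\end{equation}
and
\begin{equation}\label{blow}
\lim_{t\to T^*}\Big(\ninf{\nabla\rho(t)}+\ninf{\nabla^2c(t)}\Big)=\infty.
\end{equation}

\begin{theorem}[Finite-time blow-up in $\R$]\label{thm:1}
Let $d=1$. Suppose that $(\rho_0,c_0)$ satisfies \eqref{data}, is not constant, and has $c_0'(x)\to0$ as $|x|\to\infty$. Then the solution of \eqref{KS} undergoes gradient blow-up.
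\end{theorem}

\begin{remark}
This contains \cite[Theorem 2]{Na}. There $\rho_0$ and $c_0$ lie between positive constants and $\rho_0',c_0'\in H^\infty$, which gives \eqref{data} and $c_0'\to0$. It is further assumed there that $\rho_0,c_0,c_0'$ attain their extrema, and that $\rho_0'\le0$ and $c_0c_0''<(c_0')^2$ at some point. Of these further assumptions we keep only the consequence that the datum is not constant. That cannot be dropped, since $(\bar\rho,\bar ce^{-\mu\bar\rho t})$ is a global solution.
\end{remark}

\begin{theorem}[Finite-time blow-up in $\R^d$]\label{thm:d}
Let $d\ge1$, let $\bar\rho,\bar c>0$, and let $U\subset\R^d$ be an open ball. There is a datum satisfying \eqref{data} whose solution undergoes gradient blow-up and equals $(\bar\rho,\bar ce^{-\mu\bar\rho t})$ outside $U$ for $0\le t<T^*$.
\end{theorem}

\begin{remark}
Here $\nabla\rho_0,\nabla c_0\in C_c^\infty$, and \eqref{blow} holds with the norms taken over $U$. So both parts of \cite[Theorem 3]{Na} follow. For $d\ge2$, neither the bound \eqref{bounded} nor the localization is obtained in $\R^d$ in \cite{Na}. Taking $U$ small and extending periodically gives the same result on $\mathbb T^d$.
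\end{remark}

\begin{corollary}[Blow-up near constant states]\label{cor}
Let $d\ge1$, $\bar\rho>0$ and $m\in\mathbb N$. There are data leading to gradient blow-up for which $(\rho_0-\bar\rho,\nabla\log c_0)$ is compactly supported and arbitrarily small in $W^{m,\infty}(\R^d)$. If $d\le2$, it can also be made arbitrarily small in $H^m(\R^d)$.
\end{corollary}

Smallness in $H^m$ is stated for all $d$ in \cite[Corollary 3.1]{Na}, with the details omitted. Our construction does not give this for $d\ge3$, and we make no claim about that case.

Both proofs start from the characteristic speeds $a$ and $-b$, in terms of which the Riemann invariants $P,Q$ are given by $-Q+iP=(\sqrt a+i\sqrt b)^3$. In $\R$, this formula bounds the solution, and one pair of equations for the characteristic derivatives of $\log\rho$ both excludes vacuum and forces blow-up. In $\R^d$, we place a simple wave on a thin spherical shell. Curvature has too little time to change its speeds, so two characteristics cross. This part uses no equation for derivatives, no energy estimate, and no existence theory in several dimensions.

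Several ingredients come from earlier work. Riemann invariants were first applied to the blow-up problem for \eqref{KS} in \cite{Na}. Closed formulas for them, for a family of systems containing ours, are in T\'oth and Valk\'o \cite{TV}. The Riccati equation with an integrating factor is due to Lax \cite{Lax}. Our lower bound on the density follows Chen's argument for the $p$-system \cite{Ch}, whose gradient variables satisfy equations of the same form as \eqref{AB}. Studying radial blow-up along characteristics is also classical; see John \cite{Jo}.

\subsection*{Notation}
$C_b^\infty$ is the space of smooth functions that are bounded together with all their derivatives, $H^\infty=\bigcap_kH^k$, and $s_+=\max(s,0)$. A subscript $0$ indicates the value at $t=0$.

\section{Local well-posedness}\label{sec:lwp}

Replacing $(\rho,c)$ by $(\chi\mu\rho,c^\chi)$, which does not affect the statements above, we assume $\chi=\mu=1$. With $q=\nabla\log c$, the system becomes
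\begin{equation}\label{CL}
\partial_t\rho+\nabla\cdot(\rho q)=0,\qquad \partial_tq+\nabla\rho=0.
\end{equation}
Conversely, a solution of \eqref{CL} with $q_0=\nabla\log c_0$ gives a solution of \eqref{KS} through
\[
c=c_0\exp\Big(-\int_0^t\rho\,\dd s\Big),\qquad \nabla c=cq,\qquad \nabla^2c=c\,(\nabla q+q\otimes q).
\]
By these formulas, gradient blow-up follows once we know that
\begin{equation}\label{goal}
T^*<\infty,\qquad \rho,\ \rho^{-1},\ q\ \text{ are bounded for }t<T^*,\qquad \lim_{t\to T^*}\big(\ninf{\nabla\rho}+\ninf{\nabla q}\big)=\infty.
\end{equation}

We quote two textbook facts. First, \eqref{CL} has the strictly convex entropy $\rho\log\rho+|q|^2/2$, so a bounded Lipschitz solution with $\inf\rho>0$ is determined by its data \cite[Chapter V]{Da}. Second, we need local existence in one space variable. To cover radial solutions as well, let $g\in C_b^\infty(\R)$ and consider
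\begin{equation}\label{1D}
\rho_t+(\rho q)_x=-g(x)\rho q,\qquad q_t+\rho_x=0\qquad(x\in\R).
\end{equation}
This system is strictly hyperbolic for $\rho>0$, so the classical theory applies (see \cite{Do}, \cite[Chapter 1]{LY}, \cite[Section 4.2]{Ho}).

\begin{proposition}\label{prop:lwp}
Let $\rho_0,q_0\in C_b^\infty(\R)$ and $\inf\rho_0>0$. Then \eqref{1D} has a unique solution in $C_b^\infty(\R\times[0,\tau])$ with $\inf\rho>0$, where $\tau>0$ depends only on $g$ and on an upper bound for $\ninf{\rho_0^{-1}}+\Vert(\rho_0,q_0)\Vert_{W^{1,\infty}}$.
\end{proposition}

Consequently, \emph{for the maximal solution of \eqref{1D}, the first two conditions in \eqref{goal} imply the third.} Otherwise we could restart the solution, with a fixed $\tau$, at times tending to $T^*$.

\begin{remark}
Let $d=1$, $g=0$ and $\rho_0',c_0'\in H^\infty$. The pair $(\rho_x,q_x)$ solves a linear system with $C_b^\infty$ coefficients and symmetrizer $\operatorname{diag}(\rho^{-1},1)$, so it stays in $H^\infty$ for $t<T^*$. The same then holds for $q=q_0-\int_0^t\rho_x\,\dd s$ and $c_x=cq$. Thus our solution belongs to the class used in \cite{Na} on all of $[0,T^*)$. For the solutions of Theorem \ref{thm:d} this is clear, because $\nabla\rho$ and $\nabla c$ have compact support.
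\end{remark}

\section{Finite-time blow-up in $\R$}\label{sec:1}

For $\rho>0$, define $a,b>0$ and $\sigma$ by
\[
ab=\rho,\qquad a-b=q,\qquad \sigma=a+b=\sqrt{q^2+4\rho}.
\]
The characteristic speeds of \eqref{1D} are $a$ and $-b$. We call the integral curves of
\[
D_+=\partial_t+a\partial_x,\qquad D_-=\partial_t-b\partial_x
\]
the $\pm$-characteristics, and we set
\[
A=q_x+\frac{\rho_x}{b},\qquad B=q_x-\frac{\rho_x}{a}.
\]
Substituting $\rho_t$ and $q_t$ from \eqref{1D} gives
\begin{equation}\label{char}
D_+\rho=-\rho B-g\rho q,\qquad D_+q=aB,\qquad D_-\rho=-\rho A-g\rho q,\qquad D_-q=-bA.
\end{equation}

\begin{lemma}[Riemann invariants]\label{lem:RI}
Let $P=\sqrt b\,(3a-b)$ and $Q=\sqrt a\,(3b-a)$. Then $(\rho,q)\mapsto(P,Q)$ is a diffeomorphism of $\{\rho>0\}$ onto an open set, $P^2+Q^2=\sigma^3$, and every solution of \eqref{1D} satisfies
\begin{equation}\label{PQ}
D_+P=-\frac{3g\rho q}{2\sqrt b},\qquad D_-Q=-\frac{3g\rho q}{2\sqrt a}.
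\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from $-Q+iP=(\sqrt a+i\sqrt b)^3$, since $z\mapsto z^3$ is conformal and injective on the open first quadrant. Next,
\begin{equation}\label{dP}
\tfrac23\sqrt b\,\dd P=2b\,\dd a+(a-b)\,\dd b=\dd\rho+b\,\dd q,
\end{equation}
and likewise $\frac23\sqrt a\,\dd Q=\dd\rho-a\,\dd q$. Now use \eqref{char}.
\end{proof}

In the rest of this section $g=0$. The system is then invariant under the reflection $(\rho,q)(x,t)\mapsto(\rho,-q)(-x,t)$, which exchanges $(a,D_+,P,A)$ with $(b,D_-,Q,B)$.

\begin{lemma}[Gradient equations]\label{lem:AB}
Let $\kappa=2\rho/\sigma^2$ and $h=b^{1/4}\sigma^{1/2}$. Then
\begin{equation}\label{AB}
D_+A=\kappa A(B-A),\qquad D_-B=\kappa B(A-B),\qquad D_+(hA)=-\frac{\kappa}{h}\,(hA)^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\sigma\,\dd a=\dd\rho+a\,\dd q$, $\sigma\,\dd b=\dd\rho-b\,\dd q$ and $\sigma\,\dd\sigma=2\,\dd\rho+q\,\dd q$. So \eqref{char} gives
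\[
D_+\log b=-\frac{2aB}{\sigma},\qquad D_+\log\sigma=\frac{a(a-3b)B}{\sigma^2},\qquad\text{hence}\qquad D_+\log h=-\kappa B.
\]
Differentiating $D_+P=0$ gives $D_+P_x=-a_xP_x$, and $P_x=\frac32\sqrt b\,A$ by \eqref{dP}. Therefore
\[
D_+A=-\Big(a_x-\frac{aB}{\sigma}\Big)A=-\frac{2\rho_x}{\sigma}\,A=\kappa A(B-A),
\]
where we used $\sigma a_x=\rho_x+aq_x$ and $A-B=\sigma\rho_x/\rho$. The second equation follows by reflection, and the third from the first and $D_+\log h=-\kappa B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Section \ref{sec:lwp}, it suffices to show that $T^*<\infty$ and that $\rho,\rho^{-1},q$ are bounded.

\medskip
\textbf{Step 1. Bounds.} Since $P$ and $Q$ are constant along their characteristics,
\[
\sigma^3=P^2+Q^2\le\ninf{P_0}^2+\ninf{Q_0}^2=:S^3.
\]
Thus $a,b,|q|\le S$ and $\rho\le S^2$. Next put
\[
M=\max\big(\ninf{A_0},\ninf{B_0}\big),\qquad E(t)=\sup_x\,(A-M)_++\sup_x\,(B-M)_+.
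\]
Fix $T<T^*$ and let $C_T$ bound $\kappa|A|$ and $\kappa|B|$ for $t\le T$. By \eqref{AB}, $D_+A\le\kappa A(B-M)\le C_TE$ wherever $A>M$, and similarly $D_-B\le C_TE$ wherever $B>M$. Integrating along characteristics gives $E(t)\le2C_T\int_0^tE$, so $E=0$. Hence $D_+\log\rho=-B\ge-M$, and
\[
\rho\ge e^{-Mt}\inf\rho_0\qquad(t<T^*).
\]
It remains to prove that $T^*<\infty$.

\medskip
\textbf{Step 2. Choice of a characteristic.} Let $\eta=\sqrt{\inf\rho_0}$. We claim that there is a point $x_0$ at which $|q_0|<\eta$ and $\min(A_0,B_0)<0$. Suppose not. Since $\sigma q_x=bA+aB$, we then have $q_0'\ge0$ wherever $|q_0|<\eta$. So the truncation of $q_0$ at the levels $\pm\eta$ is nondecreasing. It tends to $0$ at both ends of the line, whence $q_0\equiv0$. But then $A_0=\rho_0'/b_0$ and $B_0=-\rho_0'/a_0$ are both nonnegative everywhere, so $\rho_0$ is constant too. This contradicts the hypothesis.

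At $x_0$ we have $\sigma>2|q|$, so $P=\sqrt b\,(\sigma+2q)$ and $Q=\sqrt a\,(\sigma-2q)$ are both positive. After a reflection if necessary, we may therefore assume that
\[
A_0(x_0)<0,\qquad p:=P_0(x_0)>0.
\]

\textbf{Step 3. Blow-up.} Along the $+$-characteristic from $x_0$ we have $p=P\le3a\sqrt b\le3\sqrt{S\rho}$. On this curve, then,
\[
\frac{\kappa}{h}=\frac{2\rho}{b^{1/4}\sigma^{5/2}}\ge\delta:=\frac{2p^2}{9S^{15/4}}.
\]
By \eqref{AB}, the value $Y(t)$ of $hA$ on the curve satisfies $Y'\le-\delta Y^2$ and $Y(0)<0$. Hence $T^*\le1/(\delta|Y(0)|)$.
\end{proof}

\begin{remark}
The image of the map in Lemma \ref{lem:RI} is the plane with the quadrant $\{P\le0,\ Q\le0\}$ removed, and its boundary corresponds to $\rho=0$. For large data, $P_0$ and $Q_0$ may both take negative values. In that case the compactness of their ranges, which is used in \cite[Lemma 3.2]{Na}, does not by itself keep the solution away from vacuum. The lower bound in Step 1 and the choice of $x_0$ in Step 2 take care of this.
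\end{remark}

\section{Finite-time blow-up in $\R^d$}\label{sec:d}

From Section \ref{sec:1} we use only Lemma \ref{lem:RI}. Fix $g\in C_b^\infty(\R)$ with $g(x)=(d-1)/x$ for $x\ge1/2$, so that \eqref{1D} is the radial form of \eqref{CL} in that region. Write $W=(P,Q)$, and let $\bar W=(\bar P,\bar Q)$ be its value at $(\rho,q)=(\bar\rho,0)$, where $a=b=\bar a:=\sqrt{\bar\rho}$. Fix a closed disc $K$ centered at $\bar W$ and contained in the image of the map of Lemma \ref{lem:RI}. On $K$, the quantities $a,b,\rho,q$ are Lipschitz functions of $W$, and $a,b\le S$ for some constant $S$. Below, $C$ denotes constants independent of the small parameter $\eps>0$.

\begin{proof}[Proof of Theorem \ref{thm:d}]
Take $\psi\in C_c^\infty((-1,1))$ with $0\le\psi\le1=\psi(0)$, and solve \eqref{1D} with the data $\rho_0=a_0b_0$, $q_0=a_0-b_0$, where
\begin{equation}\label{wave}
a_0(x)=\bar a+\eps^2\psi\Big(\frac{x-1}{\eps^3}\Big),\qquad b_0=\frac13\Big(a_0+\frac{\bar Q}{\sqrt{a_0}}\Big).
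\end{equation}
Then $Q_0\equiv\bar Q$ and $|W_0-\bar W|\le C\eps^2$, and $W_0=\bar W$ for $|x-1|\ge\eps^3$. Throughout, we consider times $t<T^*$ with $t\le2\eps$.

\medskip
\textbf{Step 1. Bounds and support.} As long as $W$ takes values in $K$, we have $|q|\le C|W-\bar W|$, so \eqref{PQ} gives
\begin{equation}\label{source}
|D_+P|+|D_-Q|\le C|W-\bar W|.
\end{equation}
Given $(x,t)$, let $F(s)$ be the maximum of $|W(y,s)-\bar W|$ over $|y-x|\le S(t-s)$. Backward characteristics do not leave this triangle, so $F(s)\le2F(0)+C\int_0^sF$. By Gr\"onwall's inequality,
\begin{equation}\label{cone}
|W(x,t)-\bar W|\le C\max_{|y-x|\le St}|W_0(y)-\bar W|\le C\eps^2.
\end{equation}
For small $\eps$, it follows by continuity that $W$ stays in $K$ and that \eqref{cone} holds at all the times considered. In particular $\rho,\rho^{-1},q$ are bounded, and $(\rho,q)=(\bar\rho,0)$ for $|x-1|\ge1/2$.

\medskip
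\textbf{Step 2. Collision of characteristics.} By \eqref{source} and \eqref{cone}, $P$ and $Q$ change by at most $C\eps^3$ along their respective characteristics. Since $Q_0$ is constant, this gives $|W-W_0(y)|\le C\eps^3$ on the $+$-characteristic issuing from any point $y$. The speed of that characteristic is therefore within $C\eps^3$ of $a_0(y)$.

Let $X_1$ and $X_2$ be the $+$-characteristics from $1$ and $1+\eps^3$, where $a_0$ equals $\bar a+\eps^2$ and $\bar a$, respectively. If $T^*>2\eps$, then for small $\eps$
\[
X_2(2\eps)-X_1(2\eps)\le\eps^3-2\eps\cdot\eps^2+C\eps^4<0.
\]
This is impossible, because integral curves of a Lipschitz field do not cross. Thus $T^*\le2\eps$, and by Section \ref{sec:lwp} our solution of \eqref{1D} satisfies \eqref{goal}.

\medskip
\textbf{Step 3. Return to $\R^d$.} For $L>0$ and $x\in\R^d$, set
\[
\tilde\rho(x,t)=\rho\Big(\frac{|x|}{L},\frac tL\Big),\qquad
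\tilde q(x,t)=q\Big(\frac{|x|}{L},\frac tL\Big)\frac{x}{|x|},\qquad
c_0(x)=\bar c\,\exp\Big(-L\int_{|x|/L}^\infty q_0(r)\,\dd r\Big).
\]
By Step 1, $(\tilde\rho,\tilde q)=(\bar\rho,0)$ outside the shell $L/2<|x|<3L/2$. So this pair is smooth, and by the choice of $g$ it solves \eqref{CL} for $t<LT^*$. Moreover $(\tilde\rho_0,c_0)$ satisfies \eqref{data}, and $\tilde q_0=\nabla\log c_0$. Taking radial derivatives, we see that $(\tilde\rho,\tilde q)$ satisfies \eqref{goal} with $LT^*$ in place of $T^*$. The corresponding solution of \eqref{KS} therefore undergoes gradient blow-up, and it equals $(\bar\rho,\bar ce^{-\bar\rho t})$ for $|x|\ge3L/2$. Finally, place the origin at the center of $U$ and let $L$ be half its radius.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $L=\eps^{-3}$ in Step 3. By \eqref{wave}, $\tilde\rho_0-\bar\rho$ and the radial component of $\tilde q_0$ are fixed smooth functions of $\eps^2\psi(|x|-L)$ that vanish at $0$. Hence $(\tilde\rho_0-\bar\rho,\nabla\log c_0)$ is $O(\eps^2)$ in $W^{m,\infty}$. Its support has volume $O(\eps^{-3(d-1)})$, so for $d\le2$ its $H^m$ norm is $O(\eps^{1/2})$. Let $\eps\to0$.
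\end{proof}

\end{document}
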